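\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{{\mathbf R}}

\title{$L^2$ Estimates for Maximal Averages Along Rough Vector Fields in ${\mathbf R}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove estimates toward the conjectures of Zygmund and Stein in dimensions three and higher. Let $M$ be the maximal average along a vector field $v$ over $J$ different lengths; the trivial bound on $L^2$ is $J^{1/2}$. If $v(x,y,w)=(1,u(x),b(x,y))$, where $u$ and $b$ are arbitrary measurable functions and $y,w$ have any number of components, we show that $\|M\|\lesssim J^{3/8}$, and we obtain a power saving for the Hilbert transform along $v$. If $v$ is measurable in one variable and real analytic in the others, we show that $\|M\|\lesssim J^{\varepsilon}$ for every $\varepsilon>0$. We do not obtain bounds independent of $J$.
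\end{abstract}

\section{Introduction}

In the paper [B], Bateman bounds the Lacey--Li maximal function of a planar vector field $(1,u(x))$ with $u$ merely measurable. That result is part of a program [LL] aimed at the conjectures of Zygmund and Stein on averages and singular integrals along Lipschitz vector fields. Here we study these averages and singular integrals in higher dimensions, for rough fields that depend on several variables.

Let $v$ be a vector field on $\R^n$, and let $\Lambda$ be a set of $J\geq 1$ positive numbers. Define
\begin{equation}
A_rf(z)=\frac1{2r}\int_{-r}^r f(z+tv(z))\,dt,\qquad
M_{v,\Lambda}f=\max_{r\in\Lambda}A_r|f|,
\end{equation}
and, for $0<r<R$,
\begin{equation}
H_{v,r,R}f(z)=\int_{r<|t|<R}f(z+tv(z))\,\frac{dt}{t}.
\end{equation}
For the fields we consider, the map $z\mapsto z+tv(z)$ distorts measure by a bounded factor. This gives the trivial estimates
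\begin{equation}\label{trivial}
\|M_{v,\Lambda}\|_{L^2\to L^2}\lesssim J^{1/2},\qquad
\|H_{v,r,R}\|_{L^2\to L^2}\lesssim \log(R/r).
\end{equation}
The two conjectures predict that the right sides can be replaced by constants, at least in the weak type form, when $v$ is Lipschitz and the lengths are small.

In the plane, Katz [K] reduced the loss in the first estimate to a logarithm for all Lipschitz fields, and Bateman and Thiele [BT] bounded the Hilbert transform along one-variable fields. The planar conjecture of Stein was recently proved.

\begin{thm}[OpenAI, {[O]}]
There are constants $R$ and $C$ such that every unit vector field $v$ on $\R^2$ with Lipschitz constant at most $1$ satisfies $\|H_{v,r,R}\|_{L^2\to L^2}\leq C$ for all $0<r<R$.
\end{thm}

Less is known when $n\geq3$; see [DP] for a survey of directional operators. Real analytic fields are covered by Stein and Street [SS], following Bourgain [Bo] in the plane. The $L^2$ bound for the Hilbert transform along a one-variable field follows from the theorems of Plancherel and Carleson. In the same way, the Hilbert transform along $(1,2x,b(x,y))$ reduces to the Carleson operator along the parabola studied by Hsu and Lie [HL]. In that example the first slope supplies curvature.

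Our first theorem assumes neither curvature nor smoothness. We write points of $\R^n$ as $(x,y,w)\in\R\times\R^k\times\R^m$, where $k,m\geq1$.

\begin{thm}\label{main}
Let $v(x,y,w)=(1,u(x),b(x,y))$, where $u\colon\R\to\R^k$ and $b\colon\R\times\R^k\to\R^m$ are Borel measurable. Then
\begin{equation}
\|M_{v,\Lambda}\|_{L^2\to L^2}\lesssim J^{3/8},\qquad
\|H_{v,r,R}\|_{L^2\to L^2}\lesssim\big(1+\log(R/r)\big)^{7/8}.
\end{equation}
The constants are absolute. In particular, they do not depend on $u$, $b$, or the dimension.
\end{thm}

When $m=1$, such a field may depend measurably on $n-1$ variables. When $n=3$, these are the fields in which each slope depends only on the variables preceding it, so they are the natural analogue of the fields in [B]. They are also a test case for the conjectures. If $u$ and $b$ are smooth and compactly supported, the dilation $(x,y,w)\mapsto(x,\eta y,\eta^2w)$ preserves the operator norms and makes the Lipschitz constant of the field as small as we like.

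Our second theorem allows the field to depend on all the variables, and recovers almost the whole loss in (\ref{trivial}).

\begin{thm}\label{analytic}
Let $P\subseteq\R^l$ be compact, let $Q\subseteq\R^{n-1}$ be a closed ball, and let $U$ be an $\R^{n-1}$-valued real analytic function on a neighborhood of $P\times Q$. There is an $r_*>0$ with the following property. Let $a\colon\R\to P$ be Borel measurable, let
\[
v(x,y)=\big(1,U(a(x),y)\big),
\]
and let $\Lambda\subseteq(0,r_*]$. Then for $2\leq p<\infty$ and $\varepsilon>0$,
\begin{equation}
\|M_{v,\Lambda}f\|_{L^p(\R\times Q)}\leq CJ^{\varepsilon}\|f\|_p,
\end{equation}
where $C$ depends only on $U,P,Q,p$ and $\varepsilon$.
\end{thm}

This includes every field whose slopes are polynomials in $y$ with bounded measurable coefficients in $x$. No finite type condition is imposed.

\begin{cor}\label{diff}
Suppose $\int|\widehat f(\zeta)|^2\log^{s}(2+|\zeta|)\,d\zeta<\infty$. Then $A_rf\to f$ as $r\to0$ almost everywhere in $\R^n$ if $v$ is a bounded field as in Theorem \ref{main} and $s>3/4$, and almost everywhere in $\R\times Q$ if $v$ is as in Theorem \ref{analytic} and $s>0$.
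\end{cor}

The estimate (\ref{trivial}) gives the same conclusion only for $s>1$. These results fall short of the conjectures in two ways: the bounds still grow with the number of lengths, and general Lipschitz fields in dimension $n\geq3$ are not covered.

Both proofs use the $TT^*$ method of Kolmogorov and Seliverstov, which Katz [K] applied to vector fields. The composition of a short average with the adjoint of a long one is an average along a curve in one dimension fewer. In Theorem \ref{analytic} this curve is analytic. In Theorem \ref{main} we are led instead to an oscillatory operator with an arbitrary measurable frequency at \emph{each} end of its kernel. The main point of the paper is that a second $TT^*$, followed by a change of variables, reduces this operator to Carleson's theorem.

In section \ref{reductions}, we reduce Theorem \ref{main} to a square function estimate and prove Corollary \ref{diff}. In section \ref{mainproof}, we prove the square function estimate. In section \ref{analyticproof}, we prove Theorem \ref{analytic}.

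\section{Reductions}\label{reductions}

A \emph{bump at scale $r$} is a function $r^{-1}\chi(t/r)$, where $\chi$ is real, $C^1$, supported in $[-2,2]$, and $\|\chi\|_\infty+\|\chi'\|_\infty\leq1$. Let $r_0>r_1>\dots>r_N$ be integer powers of $2$. We call $\psi_1,\dots,\psi_N$ an \emph{admissible family} if each $\psi_i$ is the sum of a bump at scale $r_{i-1}$ and a bump at scale $r_i$, and
\begin{equation}\label{hats}
\sum_i|\widehat{\psi_i}(\xi)|\leq1\qquad\text{for all }\xi.
\end{equation}
For $v$ as in Theorem \ref{main} and $\psi\in L^1(\R)$, let
\[
T_\psi f(z)=\int\psi(t)f(z+tv(z))\,dt.
\]
The map $z\mapsto z+tv(z)$ preserves Lebesgue measure, as one sees by integrating in $w$, then $y$, then $x$. Hence $\|T_\psi\|_{L^2\to L^2}\leq\|\psi\|_1$.

\begin{lemma}\label{square}
If $\psi_1,\dots,\psi_N$ is admissible, then
\begin{equation}
\sum_{i=1}^N\|T_{\psi_i}f\|_2^2\lesssim N^{3/4}\|f\|_2^2.
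\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}, assuming Lemma \ref{square}]
We may suppose that $f\geq0$. After rounding the lengths up and adding a few more, we may also suppose that $\Lambda$ consists of powers of two $r_0>\dots>r_{2^L}$, with $2^L\leq2J$. Fix a smooth nonnegative bump $\phi$ at scale $1$ that is positive on $[-1,1]$, and let $\phi_j(t)=r_j^{-1}\phi(t/r_j)$. Then $M_{v,\Lambda}f\lesssim\max_jT_{\phi_j}f$.

We use the Rademacher--Menshov decomposition. For $0\leq\ell\leq L$, let
\[
\psi_{\ell,i}=\phi_{(i-1)2^\ell}-\phi_{i2^\ell},\qquad1\leq i\leq2^{L-\ell}.
\]
Since $\widehat\phi$ has bounded variation, these functions form, for each $\ell$, a fixed multiple of an admissible family. By the binary expansion of $j$, the difference $\phi_0-\phi_j$ is a sum of functions $\psi_{\ell,i}$ with at most one term for each $\ell$. Hence
\begin{equation}
\max_j|T_{\phi_j}f|\leq|T_{\phi_0}f|+\sum_{\ell=0}^L\Big(\sum_i|T_{\psi_{\ell,i}}f|^2\Big)^{1/2}.
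\end{equation}
By Lemma \ref{square}, the right side has norm $\lesssim\sum_\ell2^{3(L-\ell)/8}\|f\|_2\lesssim J^{3/8}\|f\|_2$.

For the Hilbert transform, write $1/t=\sum_{j\in\mathbf Z}2^{-j}\psi(2^{-j}t)$, where $\psi$ is smooth, odd, and supported in $\frac12\leq|t|\leq2$. Up to an error of bounded $L^1$ norm, $t^{-1}1_{r<|t|<R}$ is the sum of $N\lesssim1+\log(R/r)$ consecutive terms of this series. These terms form a fixed multiple of an admissible family. Cauchy--Schwarz and Lemma \ref{square} give the bound $N^{1/2}N^{3/8}=N^{7/8}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diff}, assuming Theorems \ref{main} and \ref{analytic}]
Let $Mf=\sup_{0<r\leq r_*}A_r|f|$, where $r_*=1$ in the setting of Theorem \ref{main}. In the setting of Theorem \ref{analytic}, we restrict $Mf$ to $\R\times Q$. We know that $\|M_{v,\Lambda}\|_{L^2\to L^2}\lesssim J^\kappa$ for some $\kappa<s/2$.

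Let $R_j=2^{2^j}$, and write $f=\sum_{j\geq0}f_j$, where $\widehat{f_0}$ lives on $|\zeta|\leq R_0$ and $\widehat{f_j}$ lives on $R_{j-1}<|\zeta|\leq R_j$. Since $v$ is bounded, for $|t|\leq R_j^{-1}$ the value $|f_j(z+tv(z))|$ is dominated by the Hardy--Littlewood maximal function of $f_j$ at $z$. The averages with $R_j^{-1}<r\leq r_*$ are dominated by $O(2^j)$ of them. Hence
\[
\|Mf\|_2\lesssim\sum_j2^{j\kappa}\|f_j\|_2\lesssim\Big(\sum_j2^{js}\|f_j\|_2^2\Big)^{1/2}.
\]
The right side is comparable to the norm in the hypothesis. Schwartz functions are dense for this norm, and the conclusion holds for them. The corollary follows.
\end{proof}

\section{Proof of the square function estimate}\label{mainproof}

We first collect three tools. Then we state a one-dimensional lemma and show that it yields Lemma \ref{square}. The lemma itself is proved last. Throughout, $\psi_1,\dots,\psi_N$ is a fixed admissible family. Note that $\|\psi_i\|_1\leq8$, that $\psi_i$ is supported in $|t|\leq2r_{i-1}$, and that $\psi_{j+1},\dots,\psi_N$ is again admissible.

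\subsection{Three tools}

\begin{lemma}\label{orth}
Let $D_1,\dots,D_N$ be operators on a Hilbert space. Suppose that, for every $j$ and $g$,
\[
\|D_j\|^2\leq K\qquad\text{and}\qquad\Big(\sum_{i>j}\|D_iD_j^*g\|^2\Big)^{1/2}\leq K\|g\|.
\]
Then $\sum_i\|D_if\|^2\leq3KN^{1/2}\|f\|^2$.
\end{lemma}

\begin{proof}
Let $\sum_i\|g_i\|^2=1$. Then
\begin{align*}
\Big\|\sum_iD_i^*g_i\Big\|^2
&\leq\sum_j\|D_j^*g_j\|^2+2\sum_j\Big|\sum_{i>j}\langle D_iD_j^*g_j,g_i\rangle\Big|\\
&\leq K+2K\sum_j\|g_j\|\leq3KN^{1/2}.
\end{align*}
This is the dual of the desired estimate.
\end{proof}

The next lemma lets us treat a long bump as constant on the support of the shorter ones.

\begin{lemma}\label{freeze}
Let $\chi$ be a bump at scale $\rho\geq r_j$, let $h\in\R$, and let $\Psi$ be a measurable function on $\R$ with values in a separable Hilbert space and $\|\Psi(t)\|\leq A$. Then
\begin{multline}
\Big(\sum_{i>j}\Big\|\int\psi_i(t)\chi(h+t)\Psi(t)\,dt\Big\|^2\Big)^{1/2}\\
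\lesssim\frac{1_{|h|\leq4\rho}}{\rho}\bigg[A+\Big(\sum_{i>j}\Big\|\int\psi_i(t)\Psi(t)\,dt\Big\|^2\Big)^{1/2}\bigg].
\end{multline}
\end{lemma}

\begin{proof}
For $i>j$ we have $|t|\leq2r_{i-1}\leq2\rho$ on the support of $\psi_i$, so the left side vanishes unless $|h|\leq4\rho$. Replacing $\chi(h+t)$ by $\chi(h)$ changes the $i$th integral by $O(Ar_{i-1}\rho^{-2})$. Finally, $|\chi(h)|\leq\rho^{-1}$ and $\sum_{i>j}r_{i-1}^2\lesssim\rho^2$.
\end{proof}

We also need the following form of the theorem of Carleson, Hunt and Sj\"olin; see [Sj], or [Z] for a version covering all Calder\'on--Zygmund kernels. If $\kappa\in L^1(\R)$ satisfies
\begin{equation}\label{cz}
|\kappa(t)|\leq|t|^{-1},\qquad|\kappa'(t)|\leq|t|^{-2},\qquad\|\widehat\kappa\|_\infty\leq1,
\end{equation}
then the operator $G\mapsto\sup_\xi|\int\kappa(t)e^{i\xi t}G(\cdot+t)\,dt|$ is bounded on $L^2(\R)$ by an absolute constant.

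\begin{lemma}\label{carleson}
Let
\[
S_jG(p)=\sup_{\xi\in\R}\Big(\sum_{i>j}\Big|\int\psi_i(t)e^{i\xi t}G(p+t)\,dt\Big|^2\Big)^{1/2}.
\]
Then $\|S_jG\|_2\lesssim\|G\|_2$.
\end{lemma}

\begin{proof}
For any choice of signs, $\kappa=\sum_{i>j}\pm\psi_i$ contains at most two bumps at each dyadic scale. Together with (\ref{hats}), this shows that a fixed multiple of $\kappa$ satisfies (\ref{cz}). Averaging over the signs, we have
\[
S_jG(p)^2\leq\mathbf E\,\sup_\xi\Big|\int\kappa(t)e^{i\xi t}G(p+t)\,dt\Big|^2.
\]
Now integrate in $p$.
\end{proof}

\subsection{Statement of the two-frequency lemma}

For Borel functions $\alpha,\gamma\colon\R\to\R$, define
\begin{equation}
B_\psi g(p)=\int\psi(t)\,e^{it(\alpha(p)-\gamma(p+t))}g(p+t)\,dt.
\end{equation}
When $\gamma=0$ this is a piece of the linearized Carleson operator. When $\alpha=0$ it is a piece of the adjoint.

\begin{lemma}\label{two}
With constants independent of $\alpha$ and $\gamma$,
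\begin{equation}
\sum_{i=1}^N\|B_{\psi_i}g\|_2^2\lesssim N^{1/2}\|g\|_2^2.
\end{equation}
\end{lemma}

To see that this implies Lemma \ref{square}, take the Fourier transform in $w$. For a fixed frequency $\eta$, let $\beta(x,y)=\eta\cdot b(x,y)$, and define unitary operators on $L^2(\R^k)$ by
\[
V_{x,t}g(y)=e^{it\beta(x,y)}g(y+tu(x)).
\]
By Plancherel's theorem, it is enough to prove Lemma \ref{square}, uniformly in $\beta$, for the operators
\[
T_\psi F(x)=\int\psi(t)V_{x,t}F(x+t)\,dt,\qquad F\in L^2(\R;L^2(\R^k)).
\]

Let $\chi$ be a bump at scale $\rho\geq r_j$. Writing $x'=x-h$, we have
\begin{equation}\label{first}
T_{\psi_i}T_\chi^*F(x)=\iint\psi_i(t)\chi(h+t)\,V_{x,t}V_{x',h+t}^*F(x')\,dt\,dh.
\end{equation}
Fix $x$ and $h$, and set
\[
\theta=u(x)-u(x'),\qquad\widetilde\beta(y)=\beta(x',y-hu(x')),\qquad g=V_{x',h}^*F(x').
\]
Since $V_{x',\tau}^*G(y)=e^{-i\tau\beta(x',y-\tau u(x'))}G(y-\tau u(x'))$, a direct computation gives
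\begin{equation}\label{compose}
V_{x,t}V_{x',h+t}^*F(x')(y)=e^{it(\beta(x,y)-\widetilde\beta(y+t\theta))}\,g(y+t\theta).
\end{equation}
We claim that
\begin{equation}\label{claim}
\sum_{i>j}\Big\|\int\psi_i(t)V_{x,t}V_{x',h+t}^*F(x')\,dt\Big\|^2\lesssim N^{1/2}\|F(x')\|^2.
\end{equation}
If $\theta=0$, the $i$th integral is $g$ multiplied pointwise by a value of $\widehat{\psi_i}$, at a frequency that does not depend on $i$. So (\ref{claim}) follows from (\ref{hats}). If $\theta\neq0$, restrict (\ref{compose}) to a line $y=y_0+p\theta$. On this line the $i$th integral is $B_{\psi_i}$ applied to $p\mapsto g(y_0+p\theta)$, with
\[
\alpha(p)=\beta(x,y_0+p\theta),\qquad\gamma(p)=\widetilde\beta(y_0+p\theta).
\]
Apply Lemma \ref{two} and integrate over $y_0\in\theta^\perp$. Since $\|g\|=\|F(x')\|$, this proves (\ref{claim}).

Now (\ref{first}), Minkowski's inequality, Lemma \ref{freeze} and (\ref{claim}) give
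\[
\Big(\sum_{i>j}\|T_{\psi_i}T_\chi^*F(x)\|^2\Big)^{1/2}\lesssim\frac{N^{1/4}}{\rho}\int_{|h|\leq4\rho}\|F(x-h)\|\,dh.
\]
The right side has $L^2$ norm $\lesssim N^{1/4}\|F\|_2$. Each $\psi_j$ is a sum of two bumps at scales at least $r_j$. So Lemma \ref{orth} applies to $D_i=T_{\psi_i}$ with $K\lesssim N^{1/4}$, and Lemma \ref{square} follows.

\subsection{Proof of the two-frequency lemma}

By Lemma \ref{orth}, it is enough to show that
\begin{equation}\label{goal}
\sum_{i>j}\|B_{\psi_i}B_\chi^*g\|_2^2\lesssim\|g\|_2^2
\end{equation}
whenever $\chi$ is a bump at scale $\rho\geq r_j$. The adjoint is
\[
B_\chi^*g(s)=\int\chi(s-p')\,e^{-i(s-p')(\alpha(p')-\gamma(s))}g(p')\,dp'.
\]
Put $s=p+t$ and $p'=p-h$. The phase in $B_{\psi_i}B_\chi^*$ is
\[
t\big(\alpha(p)-\gamma(p+t)\big)-(h+t)\big(\alpha(p-h)-\gamma(p+t)\big).
\]
The two terms $t\gamma(p+t)$ cancel. With $\xi(p,h)=\alpha(p)-\alpha(p-h)$, we are left with
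\begin{multline}\label{kernel}
B_{\psi_i}B_\chi^*g(p)=\int g(p-h)\,e^{-ih\alpha(p-h)}\\
\times\Big(\int\psi_i(t)\chi(h+t)\,e^{it\xi(p,h)}e^{ih\gamma(p+t)}\,dt\Big)\,dh.
\end{multline}
The inner integral tests the function $e^{ih\gamma}$ against a modulated $\psi_i$ centered at $p$. This function depends on $p$ and $p'$ only through their difference. So we may hold $h$ fixed and apply Carleson's theorem in the variable $p$.

Let $I$ be an interval of length $\rho$, and let $G_h=e^{ih\gamma}1_{5I}$. If $p\in I$ and $i>j$, then $p+t\in5I$ on the support of $\psi_i$. By (\ref{kernel}), Minkowski's inequality and Lemma \ref{freeze},
\[
\Big(\sum_{i>j}|B_{\psi_i}B_\chi^*g(p)|^2\Big)^{1/2}\lesssim\frac1\rho\int_{|h|\leq4\rho}|g(p-h)|\big(1+S_jG_h(p)\big)\,dh
\]
for $p\in I$. Lemma \ref{carleson} gives $\|S_jG_h\|_2^2\lesssim\rho$ for every $h$. Using Cauchy--Schwarz in $h$ and then Fubini's theorem, we get
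\begin{align*}
\int_I\sum_{i>j}|B_{\psi_i}B_\chi^*g(p)|^2\,dp
&\lesssim\frac1{\rho^2}\int_{9I}|g|^2\int_{|h|\leq4\rho}\int_I\big(1+S_jG_h(p)\big)^2\,dp\,dh\\
&\lesssim\int_{9I}|g|^2.
\end{align*}
Summing over a partition of $\R$ into such intervals proves (\ref{goal}). This finishes the proof of Lemma \ref{two}, and hence of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{analytic}}\label{analyticproof}

\subsection{Notation}

Choose a closed ball $Q'$ containing $Q$ in its interior, with $U$ analytic near $P\times Q'$. For $a\in P$, let
\[
\Phi_{a,t}(y)=y+tU(a,y),\qquad y\in Q'.
\]
Choose $r_*$ so small that, for $|t|\leq3r_*$, this map is injective, has Jacobian between $\frac12$ and $2$, and has image containing a fixed neighborhood of $Q$. For
\[
\omega=(a,a',h)\in\Omega:=P\times P\times[-2r_*,2r_*]
\]
and $|t|\leq r_*$, define
\begin{equation}
W^\omega_t=\Phi_{a',h}\circ\Phi_{a',h+t}^{-1}\circ\Phi_{a,t}.
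\end{equation}
After shrinking $r_*$, the point $W^\omega_t(y)$ is defined and real analytic in $(\omega,t,y)$ near $\Omega\times[-r_*,r_*]\times Q$. Each $W^\omega_t$ is injective on $Q$ with Jacobian comparable to $1$, and $W^\omega_0$ is the identity. Let
\[
\mathcal N_\omega g(y)=\sup_{0<r\leq r_*}\frac1{2r}\int_{-r}^r|g(W^\omega_t(y))|\,dt,\qquad y\in Q.
\]

We regard $A_r$ as an operator from functions on $\R^n$ to functions on $\R\times Q$, and write $A_r^*$ for its adjoint. For a set $F\subseteq\R\times Q$, let $F(x)=\{y\colon(x,y)\in F\}$.

\subsection{Statement of the covering lemma}

As in [B], we derive a weak type estimate from a bound on the overlap of the selected averages.

\begin{lemma}\label{covering}
Let $F\subseteq\R\times Q$ have finite measure and be the disjoint union of sets $F_r$, $r\in\Lambda$. Then for $1<q<\infty$,
\begin{equation}
\int\Big(\sum_{r\in\Lambda}A_r^*1_{F_r}\Big)^2\leq C_qJ^{1/q}|F|.
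\end{equation}
\end{lemma}

To deduce Theorem \ref{analytic}, let $F$ be a subset of $\{M_{v,\Lambda}f>\lambda\}$ of finite measure. Split it into sets $F_r$ on which $A_r|f|>\lambda$. Then
\[
\lambda|F|\leq\int|f|\sum_rA_r^*1_{F_r}\lesssim J^{1/(2q)}\|f\|_2|F|^{1/2}.
\]
So $M_{v,\Lambda}$ is of weak type $(2,2)$ with norm $\lesssim J^{1/(2q)}$, for every finite $q>1$. It is also bounded on $L^1$ with norm $\lesssim J$. By Marcinkiewicz interpolation, given $\varepsilon>0$ there is a $p_0<2$ for which its norm on $L^{p_0}$ is $\lesssim J^\varepsilon$. Interpolating with the trivial bound on $L^\infty$ proves the theorem.

\subsection{Proof of the covering lemma}

\subsubsection{A uniform estimate for analytic curves}

We use the following case of the maximal theorem of Stein and Street [SS]. Let $\Gamma_t(z)$ be real analytic near $(t,z)=(0,z_0)$, with $\Gamma_0(z)=z$, and let $1<p<\infty$. Then there are a neighborhood $O$ of $z_0$ and a number $\delta>0$ such that
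\[
f\mapsto\sup_{0<r\leq\delta}\frac1{2r}\int_{-r}^r|f(\Gamma_t(z))|\,dt
\]
is bounded from $L^p$ to $L^p(O)$.

\begin{lemma}\label{uniform}
For $1<p<\infty$ we have $\|\mathcal N_\omega g\|_{L^p(Q)}\leq C_p\|g\|_p$, uniformly in $\omega\in\Omega$.
\end{lemma}

\begin{proof}
Treat the parameters as extra variables: let $z=(\omega,y)$ and $\Gamma_t(z)=(\omega,W^\omega_t(y))$. Near each point of $\Omega\times Q$, the theorem just quoted gives a product neighborhood $O_1\times O_2$ and a number $\delta$. Let $\mathcal N^\delta_\omega$ be $\mathcal N_\omega$ with the supremum restricted to $r\leq\delta$.

Let $g$ be continuous with compact support, and let $\mathcal B\subseteq O_1$ be a small ball about a point $\omega_0$. Applying the theorem to $1_{\mathcal B}(\omega)g(y)$ gives
\[
\frac1{|\mathcal B|}\int_{\mathcal B}\int_{O_2}(\mathcal N^\delta_\omega g)^p\,dy\,d\omega\leq C\|g\|_p^p.
\]
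The inner integral is lower semicontinuous in $\omega$, by Fatou's lemma. Shrinking $\mathcal B$, we obtain the same bound for the inner integral at $\omega_0$. Each single average is continuous on $L^p$, so this bound extends to all $g\in L^p$: first for finitely many lengths, and then for all lengths by monotone convergence.

The averages with $\delta<r\leq r_*$ are at most $r_*/\delta$ times the average of length $r_*$, which is bounded on $L^p$. Finitely many of the neighborhoods cover $\Omega\times Q$, and the lemma follows.
\end{proof}

\subsubsection{Overlap of short and long averages}

Let $r\leq\rho$ be lengths in $\Lambda$. A change of variables in $y$ shows that
\[
A_\rho^*1_{F_\rho}(s,y)\lesssim\frac1\rho\int_{|s-x'|\leq\rho}1_{\Phi_{a(x'),s-x'}(F_\rho(x'))}(y)\,dx'.
\]
We average this along the segment $(x+t,\Phi_{a(x),t}(y))$, $|t|\leq r$. Only $|x-x'|\leq2\rho$ contributes. Let
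\[
\omega=(a(x),a(x'),x-x'),\qquad E_{x,x'}=\Phi_{a(x'),x-x'}(F_\rho(x')).
\]
The point $\Phi_{a(x),t}(y)$ lies in $\Phi_{a(x'),x+t-x'}(F_\rho(x'))$ exactly when $W^\omega_t(y)\in E_{x,x'}$. Hence, for $(x,y)\in\R\times Q$,
\begin{equation}\label{pointwise}
A_rA_\rho^*1_{F_\rho}(x,y)\lesssim\frac1\rho\int_{|x-x'|\leq2\rho}\mathcal N_\omega1_{E_{x,x'}}(y)\,dx'.
\end{equation}
The right side does not depend on $r$, and $|E_{x,x'}|\leq2|F_\rho(x')|$.

Let $\frac1p+\frac1q=1$. We expand the square, use (\ref{pointwise}) and the disjointness of the sets $F_r$, and apply H\"older's inequality in $y$ together with Lemma \ref{uniform}:
\begin{align*}
\int\Big(\sum_rA_r^*1_{F_r}\Big)^2
&\leq2\sum_\rho\sum_{r\leq\rho}\int_{F_r}A_rA_\rho^*1_{F_\rho}\\
&\lesssim\sum_\rho\frac1\rho\iint_{|x-x'|\leq2\rho}\int_{F(x)}\mathcal N_\omega1_{E_{x,x'}}(y)\,dy\,dx'\,dx\\
&\lesssim\sum_\rho\frac1\rho\iint_{|x-x'|\leq2\rho}|F(x)|^{1/q}|F_\rho(x')|^{1/p}\,dx'\,dx.
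\end{align*}
By H\"older's inequality in $(x,x')$, the term with index $\rho$ is $\lesssim|F|^{1/q}|F_\rho|^{1/p}$. Since $\sum_\rho|F_\rho|^{1/p}\leq J^{1/q}|F|^{1/p}$, Lemma \ref{covering} follows. \qed

\end{document}
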